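\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\subjclass[2020]{Primary 14J28; Secondary 14G15, 11H55.}
\keywords{K3 surfaces, finite fields, rational points, Niemeier lattices, discriminant groups.}

\title[K3 surfaces with few rational points]{K3 surfaces with few rational points and lattices without roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K3 surface over $\F_q$ has at least $q^2-20q+1$ rational points. In the first part of this paper we determine the fields of characteristic $p\geq 5$ over which this bound is attained: they are $\F_{25}$, $\F_{37}$, $\F_{43}$ and all those with $q\geq 53$. This gives the minimal number of points of a K3 surface over each of these fields.\\
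In the second part we determine the next possible number of points, for $p\geq 7$ and $q>109$. It exceeds the minimum by $90$, $98$ or $110$, according to the class of $q$ modulo $21$, and it is the minimal number of points of a K3 surface which is not supersingular. Both results come from a study of even lattices without roots.
\end{abstract}

\maketitle

\section{Introduction}
A K3 surface $X$ over a finite field $\F_q$ has second Betti number $22$ and carries an ample class defined over $\F_q$. Hence the Weil conjectures give
\begin{equation}\label{weil}
\#X(\F_q)\geq q^2-20q+1 .
\end{equation}
The aim of this paper is to determine how few points such a surface can really have. The analogous question for curves of a fixed genus is classical, see e.g. \cite{HLT}. For K3 surfaces it has recently been decided when the minimum is zero: K3 surfaces without rational points exist exactly for $q\leq 11$. We refer to Auel, Engel, Kedlaya and Shaikh \cite{AEKS} and to Brandhorst and Takada \cite{BT}, where the fields with $13\leq q\leq 19$ are excluded with the help of a computer. To our knowledge the minimum has not been determined for general $q$.\\

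The first part of the paper (Sections \ref{sec: rank 21} and \ref{sec: minimum}) concerns equality in \eqref{weil}. In Theorem \ref{main1} we prove that in characteristic $p\geq 5$ there is a K3 surface with exactly $q^2-20q+1$ points if and only if $q\in\{25,37,43\}$ or $q\geq 53$. In particular the bound is attained over $\F_{37}$ and $\F_{43}$, but not over $\F_{41}$, $\F_{47}$ and $\F_{49}$. The surfaces which attain it are supersingular, and by Ogus' Torelli theorem their existence depends on the existence of certain lattices of rank $21$ without roots.\\

In the second part (Sections \ref{sec: rank 5} and \ref{sec: second}) we show that the minimum is followed by a gap, and we compute it. By Theorem \ref{main2}, for $p\geq 7$ and $q>109$ the second smallest number of points is
$$
\begin{array}{ll}
(q-7)(q-13)&\mbox{if }q\equiv 1\bmod 3,\\
(q-9)(q-11)&\mbox{if }q\equiv 2\bmod 3\mbox{ and }q\equiv 1,2,4\bmod 7,\\
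q^2-20q+111&\mbox{if }q\equiv 2\bmod 3\mbox{ and }q\equiv 3,5,6\bmod 7.
\end{array}
$$
It is attained by ordinary K3 surfaces, which we obtain from Taelman's theorem \cite{Ta}. Here the relevant lattices have rank $19$. The action of Frobenius bounds the length of their discriminant groups, and this allows us to embed them in a Niemeier lattice so that the orthogonal complement contains a prescribed root lattice. Section \ref{sec: examples} contains examples and lists the fields which we do not treat. Our arguments require no computer enumeration.\\

The relation between zeta functions of K3 surfaces and lattices without roots is developed by Auel and Shaikh \cite{AS}, who combine a cyclotomic Artin--Tate formula with sphere packing bounds. Lemma \ref{lemma: det} and the first step in the proof of Theorem \ref{main2} are instances of this method. Lower bounds for the determinants of even lattices without roots are the subject of \cite{Det}, where Niemeier lattices are used too. Embedding in Niemeier lattices is a technique which goes back to Kneser and Nikulin, and it was applied to K3 surfaces by Nishiyama \cite{Nis}, Kond\=o \cite{Ko} and, for complements without roots, Degtyarev \cite{Deg}.

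\section{Generalities on Frobenius and on Niemeier lattices}\label{sec: generalities}
Throughout the paper $q=p^n$ with $p\geq 5$. For an even lattice $N$ we denote by $A_N=N^\vee/N$ its discriminant group and we put $N_\ell=N\otimes\Z_\ell$. The {\it $\ell$-length} of $N$ is the minimal number of generators of $A_N\otimes\Z_\ell$. Root lattices are positive definite, a {\it root} is a vector of norm $x^2=2$, and $U$ is the hyperbolic plane. We use freely the theory of discriminant forms \cite{Ni1}.

\subsection{The action of Frobenius}
Let $X$ be a K3 surface over $\F_q$ and let $\varphi$ be the Frobenius on $H^2(\bar X,\Z_\ell(1))$. It is semisimple, its eigenvalues have absolute value $1$, and $q$ times its characteristic polynomial has integer coefficients (\cite{De}, \cite[Theorem 1]{KS}). The Tate conjecture holds for $X$ (\cite{NO}, \cite{Ch}). Let $a\geq 1$ and $r$ be the multiplicities of the eigenvalues $1$ and $-1$, and let $\alpha_1^{\pm1},\ldots,\alpha_j^{\pm1}$ be the other eigenvalues. We put $y_i=2+\alpha_i+\alpha_i^{-1}$, so that $0<y_i<4$, and $\Pi=q\prod_i y_i$, which is a positive integer. The Lefschetz formula reads
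\begin{equation}\label{excess}
e(X):=\#X(\F_q)-(q^2-20q+1)=q\Big(2(a-1)+\sum_{i=1}^j y_i\Big).
\end{equation}
Let $N(X)$ be the lattice $\{x\in NS(\bar X):\varphi x=-x\}$ with the sign of the form reversed.

\begin{lemma}\label{lemma: det}{\rm (cf. \cite{AS})}
The lattice $N(X)$ is even and positive definite of rank $r$, it has no roots, and its determinant divides $2^a\Pi$.
\end{lemma}
\begin{proof}
The rank is given by the Tate conjecture. The lattice is orthogonal to an invariant ample class, so it is definite and, by Riemann--Roch, it has no roots. Let $\ell\neq p$ and let $C$ be the orthogonal complement of $\ker(1+\varphi)$ in the unimodular lattice $H^2(\bar X,\Z_\ell(1))$. The latter projects onto $C^\vee$ and is mapped into $C$ by $1+\varphi$. Thus $(1+\varphi)C^\vee\subset C$, and $[C^\vee:C]$ divides $\det(1+\varphi|C)=2^a\prod y_i$.

For the $p$-part let $X'=X\otimes\F_{q^2}$. The Artin--Tate formula \cite{Mi} gives
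$$
2^rq\prod(4-y_i)=|{\rm Br}\,X|\,|\det NS(X)|,\qquad q^2\prod y_i(4-y_i)=|{\rm Br}\,X'|\,|\det NS(X')|.
$$
As $p$ is odd, $NS(X')_p=NS(X)_p\oplus N(X)(-1)_p$ and the $p$-part of ${\rm Br}\,X$ injects into ${\rm Br}\,X'$. It remains to divide the second equality by the first.
\end{proof}

\subsection{Niemeier lattices}
We recall some facts from \cite[Chapters 3, 16, 18]{CS}. Two even positive definite lattices with opposite discriminant forms and total rank $24$ are orthogonal complements of each other in a Niemeier lattice $L$. If $L$ has roots, then its root system has rank $24$ and all the components have the same Coxeter number $h$. There are $24h$ roots, and Venkov's identity holds:
\begin{equation}\label{venkov}
\sum_{\alpha\ {\rm root}}(\alpha,x)^2=2h\,x^2\qquad (x\in L\otimes\Q).
\end{equation}
For $h=2,3,4$ the root system is $A_1^{24}$, $A_2^{12}$, $A_3^8$, and for $h\geq 5$ each component has rank at least $4$.

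For $h=2$ the lattice $L$ consists of the $x\in\Z^{24}$ whose reduction modulo $2$ is in the binary Golay code, with half the standard form. The roots are the vectors $\pm2e_i$. The weights of the code are $0,8,12,16,24$, its automorphism group is $5$-transitive, and there are octads meeting in two and in four points.

For $h=3$ the lattice $L$ consists of the $x\in(A_2^\vee)^{12}$ whose class is in the ternary Golay code, which has weights $0,6,9,12$. The vectors of $A_2^\vee$ orthogonal to no root have norms $2,8,\ldots$ in the trivial class and $14/3,26/3,\ldots$ in each of the other two classes.

\begin{defi}
A primitive sublattice $K$ of a Niemeier lattice $L$ is {\rm regular} if no root of $L$ is orthogonal to $K$.
\end{defi}

For a root system $Z$ let $\rho_Z$ be its Weyl vector. If the components have ranks $r_i$ and Coxeter numbers $h_i$, then $|Z|=\sum r_ih_i$ and $\rho_Z^2=\sum r_ih_i(h_i+1)/12$. For $A_1,A_2,A_3,A_4,D_4$ we get $\rho_Z^2=\frac12,2,5,10,14$.

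\begin{lemma}\label{lemma: counts}
{\bf 1)} If a vector $w$ has a non zero integral product with every root of a root system $Z$ of rank at most $k$, then $w^2\geq\rho_Z^2\geq |Z|(|Z|+k)/(12k)$.\\
{\bf 2)} The number of roots of $L$ which are not orthogonal to a given sublattice $A_1$, $A_2$, $A_3$, $A_4$, $D_4$ is at most $4h-6$, $6h-12$, $8h-20$, $10h-30$, $8h-24$ respectively.\\
{\bf 3)} At most $2h\,v^2$ roots of $L$ have a non zero integral product with a given $v\in L\otimes\Q$.
\end{lemma}
\begin{proof}
For a suitable choice of the positive roots, the projection of $w$ on the span of $Z$ is $\rho_Z$ plus a dominant weight. This gives the first inequality in 1), and the second is Cauchy--Schwarz. Let $R$ be one of the lattices in 2). By \eqref{venkov} the norms of the projections on $R$ of the roots of $L$ add up to $2h\rk R$. The roots of $R$ contribute $2$ each, and any other non zero projection contributes at least the minimum of $R^\vee$, which is $\frac12,\frac23,\frac34,\frac45,1$ respectively. Part 3) is immediate from \eqref{venkov}.
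\end{proof}

\section{Lattices of rank 21 without roots}\label{sec: rank 21}
\begin{defi}
Let $s\geq1$. A lattice is {\rm of type $(p,s)$} if it is even and positive definite of rank $21$, with discriminant group $\Z/2\Z\oplus(\Z/p\Z)^s$.
\end{defi}

\begin{lemma}\label{lemma: type}
All the lattices of type $(p,s)$ have the same discriminant form. It takes the value $p^s/2 \bmod 2$ on the element of order two.
\end{lemma}
\begin{proof}
The two forms on $\Z/2\Z$ have value $\pm1/2$ and signature $\pm1$. The signatures of the two forms on $(\Z/p\Z)^s$ differ by $4$ and are congruent to $s(p-1)$ modulo $4$. By Milgram's formula the total signature is $21$ modulo $8$.
\end{proof}

We construct lattices of type $(p,1)$ as orthogonal complements of lattices $K\subset L$ of rank $3$ and determinant $2p$. Such a $K$ is automatically primitive. We use the following form of Gauss' theorem on triangular numbers: for $k\geq 3$, each of $k,k+8,k+16,\ldots$ is a sum of $k$ odd squares.

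\subsection{Existence}
\begin{prop}\label{prop: exist 1}
If $p\in\{37,43\}$ or $p\geq 53$, there is a lattice of type $(p,1)$ without roots.
\end{prop}
\begin{proof}
We construct a regular $K$ of rank $3$ and determinant $2p$.

{\bf 1)} $p\equiv 2\bmod 3$. Take $h=3$ and a word of weight $6$ with non zero first entry. In its other five non zero positions choose vectors of the prescribed class and of norm $14/3$ or $26/3$. In the remaining six positions choose odd multiples of roots. These eleven vectors form a vector $w$, and $w^2$ can be any number of the form $106/3+4k$, $k\geq0$. In particular it can be $2p/3$. Let $K$ be generated by the first copy of $A_2$ and a lift of $w$ to $L$.

{\bf 2)} $p\equiv 3\bmod 4$. Take $h=2$ and a word of weight $16$ or $12$ which contains exactly one of the positions $1,2$. In the other $22$ positions put odd entries on the word and the entry $2$ elsewhere. The sum of the squares can be any number $43+8k$ or $55+8k$, in particular $p$. Let $K$ be generated by $2e_1$, $2e_2$ and a lift of this vector.

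{\bf 3)} $p\equiv 1\bmod 12$. Take $h=2$ and delete the first position. It suffices to find $y,z\in\Z^{23}$ which reduce to words of the punctured code, have no common zero entry, and have Gram determinant $4p$ for the standard form. Then $K$ is generated by $2e_1$ and lifts of $y$ and $z$.

Choose a prime $\alpha\equiv 3\bmod 8$ which is not a square modulo $p$. By reciprocity $p=\alpha\gamma-\beta^2$ for some integers $\beta,\gamma$, and $\beta+\gamma$ is odd. The form $\alpha x_1^2+4\beta x_1x_2+4\gamma x_2^2$ has determinant $4p$. On the three non zero classes modulo $2$ its values are congruent to $3\bmod 8$, $7\bmod 8$ and $0\bmod 4$. Let $y$ be a shortest vector in the second class, and complete it to a basis $y,z$. Put $l=y^2$, $b=y\cdot z$, $m=z^2$. We can assume $0\leq b\leq l/2$, and $b\leq m$ because $(y-2z)^2\geq y^2$. Moreover
$$
m\equiv 3\bmod 8\mbox{ and $b$ is odd},\qquad\mbox{or}\qquad b\mbox{ is even and } m\equiv 4+2b\bmod 8.
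$$
Since $lm-b^2=4p$ and $p\equiv 1\bmod 12$, we have $l\neq 15$ and $m\neq3,4$. So there is $k\in\{8,11,12\}$ with $k\equiv m\bmod 8$ and $k\leq m$. We now give the $23$ pairs of entries of $y$ and $z$.

Assume $l\geq 23$ and $b-k\leq l-23$. Let $m_0$ be the least integer with $m_0\geq\max(b,k)$ and $m_0\equiv k\bmod 8$, and put $i=(m_0-b)/2$. Then $m_0\leq m$ and $m_0-k\leq l-23$, and either $m_0=k$ or $i\leq 3$. Hence we can choose:
\begin{itemize}
\item $i$ pairs $(1,-1)$, and $k-i$ pairs $(u,u)$ with $u$ odd and $\sum u^2=m_0-i$;
\item eight pairs $(1,\pm2t_1),\ldots,(1,\pm 2t_4)$ with $\sum t_\nu^2=(m-m_0)/8$;
\item $15-k$ pairs $(u,0)$ with $u$ odd and $\sum u^2=l-m_0-8$.
\end{itemize}
The Gram matrix is the required one, all entries of $y$ are odd, and we place the $k$ odd entries of $z$ on a word of weight $k$.

The only other case with $l\geq 23$ is $l=23$, $b=10$, $m=16+8t$ with $t\geq 0$. Here we take ten pairs $(1,1)$, two pairs $(1,-1)$, one pair $(1,2)$, two pairs $(1,0)$ and eight pairs $(1,\pm2t_\nu)$ with $\sum t_\nu^2=t$, and we use a word of weight $12$.

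Finally let $l=7$. Then $p\neq 37$, as $-148$ is not a square modulo $7$. Hence $p\geq 61$ and $m\geq 35$. Let $y$ be the characteristic vector of $O\setminus\{1\}$, where $O$ is an octad containing the deleted position. The complement of an octad meeting $O$ in four points has $12$ points outside $O$, and it can be chosen with three or with four points in $O\setminus\{1\}$. Outside $O$ we give $z$ odd entries on these $12$ points and the entry $2$ on the other four, which contributes any number $28+8t$ to $z^2$. On $O\setminus\{1\}$ the non zero entries of $z$ are
$$
(1,-1,-1,-1,2),\quad (1,-1,-1,2),\quad (1,1,1,-1),\quad (1,1,-1,2)
$$
for $b=0,1,2,3$. This gives $z^2=36+8t$, $35+8t$, $32+8t$, $35+8t$ respectively, so all the possible values of $m$.
\end{proof}

\begin{prop}\label{prop: exist 2}
If $p\neq 7$, there is a lattice of type $(p,2)$ without roots.
\end{prop}
\begin{proof}
Consider over $\bar\F_p$ the double plane
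$$
X_\lambda:\ w^2=x^6+y^6+z^6+\lambda x^2y^2z^2,
$$
which is smooth for $\lambda^3\neq-27$. Put $k=(p-1)/2$. The Hasse invariant is the coefficient of $(xyz)^{p-1}$ in the $k$-th power of the sextic, that is
$$
\sum_i\frac{k!}{i!^3(k-3i)!}\lambda^{k-3i}=\lambda^k+k(k-1)(k-2)\lambda^{k-3}+\ldots
$$
If $3\nmid k$ it vanishes at $\lambda=0$. If $3\mid k$ it is a polynomial in $\lambda^3$, and it can be equal to $(\lambda^3+27)^{k/3}$ only if $(k-1)(k-2)\equiv 9\bmod p$, i.e. if $p=7$. So there is a smooth $X_\lambda$ which is not ordinary.

Lift $\lambda$ to characteristic zero. The monomial matrices $g$ which preserve $x^6+y^6+z^6$ and $x^2y^2z^2$, with $w\mapsto\det(g)w$, give a group of $72$ symplectic automorphisms. Its coinvariant lattice is algebraic \cite{Ni2}, has rank at least $18$ \cite[Table 2]{Xi}, and has discriminant group killed by $72$. Adding the ample class $H$ of degree $2$ and specializing, we find in $NS(X_\lambda)$ a sublattice of rank at least $19$ with determinant prime to $p$. A K3 surface of finite height at least $2$ has Picard number at most $18$, so $X_\lambda$ is supersingular. Its N\'eron--Severi group has rank $22$ and discriminant group $(\Z/p\Z)^{2\sigma}$ with $\sigma\geq1$ (\cite{Ar}, \cite{Ch}). The $p$-length is at most $22-19$, thus $\sigma=1$ and $H^\perp(-1)$ is the required lattice.
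\end{proof}

\begin{prop}\label{prop: exist 3}
There are lattices without roots of type $(p,3)$ for every $p\geq5$, and of type $(7,4)$.
\end{prop}
\begin{proof}
We first find a lattice $N_1$ of type $(p,1)$, respectively $(7,2)$, inside a Niemeier lattice with $h\leq 3$. We proceed as in Proposition \ref{prop: exist 1}, without requiring $K$ to be regular.
\begin{itemize}
\item For $p\equiv 2\bmod 3$ let $w$ have five components of norm $2/3$ and six components which are arbitrary multiples of roots.
\item For $p\equiv 3\bmod 4$ use an octad, with seven entries $1$ and arbitrary even entries elsewhere.
\item For $p=13$ let $y,z$ be the characteristic vectors of words of weight $7$ and $8$ meeting in two points. The other primes $p\equiv1\bmod 12$ are covered by Proposition \ref{prop: exist 1}.
\item For type $(7,2)$ let $K$ be generated by $2e_1$, an octad $O\ni 1$, and a vector with non zero entries $4,2,2,2$ outside $O$. Then
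\begin{equation}\label{K49}
K\simeq\left[\begin{array}{cc}2&1\\1&4\end{array}\right]\oplus\langle14\rangle .
\end{equation}
It is primitive, because no even positive definite lattice of rank $3$ has determinant $2$.
\end{itemize}
The components of the root system of $N_1$ are of type $A_1$ or $A_2$; let $\rho_i$ be their Weyl vectors. We claim that $N_1/pN_1$ contains an isotropic vector $v$, not in the radical, which is orthogonal to no root. If there are at least four components, take $v=\sum c_i\rho_i$ with all $c_i\neq0$; the Cauchy--Davenport theorem shows that $v^2$ takes all values. Otherwise add to $\sum\rho_i$ a suitable vector orthogonal to the roots, which is possible since their orthogonal complement has a non degenerate part of dimension at least $13$.

The lattice $\{x\in N_1:(x,v)\equiv 0\bmod p\}$ has no roots. Over $\Z_p$ it is obtained from $N_1$ by replacing an orthogonal summand $U$ with $U(p)$.
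\end{proof}

\subsection{Non existence}
\begin{prop}\label{prop: non exist}
Every lattice of type $(p,1)$ with $p\in\{23,29,31,41,47\}$, and every lattice of type $(7,2)$, contains a root.
\end{prop}
\begin{proof}
Otherwise, by Lemma \ref{lemma: type}, the corresponding lattice $K$ in the proof of Proposition \ref{prop: exist 3} is a regular sublattice of some Niemeier lattice. It contains a primitive sublattice $J$ of rank $2$, specified below. The generator $w$ of the projection of $K$ on $J^\perp$ has a non zero integral product with each root orthogonal to $J$, and we apply Lemma \ref{lemma: counts} with $k=22$.

{\bf 1)} $p=23,29,41,47$. Here $J=A_2$ and $w^2=2p/3<32$. If $h\geq4$, at least $18h+12\geq 84$ roots are orthogonal to $J$, so $w^2>33$. If $h=3$, the word defined by a lift of $w$ is not zero, since $w^2\notin\Z$. Hence $w^2\geq 5\cdot\frac{14}3+6\cdot2>35$.

{\bf 2)} $p=31$. Here $J=A_1^2$ and $w^2=31/2$. If $h\geq3$, at least $16h+12\geq60$ roots are orthogonal to $J$, so $w^2>18$. If $h=2$, then $w$ has $22$ non zero entries whose squares add up to $31$. At least $19$ of them are odd, so the word has weight $24$ and all of them are odd. This is impossible because $31$ is odd.

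{\bf 3)} Type $(7,2)$. Here $J=\langle\alpha,v\rangle$ is the first summand in \eqref{K49} and $w^2=14$. The projection of $v$ on $\alpha^\perp$ has norm $7/2$, so at least $13h+6$ roots are orthogonal to $J$. For $h\geq4$ this gives $w^2>17$. For $h=3$ the vector $v$ is a sum of two roots or has six components of norm $2/3$. Then $J^\perp$ contains $A_2^{10}$ or $A_2^6A_1^5$, and $w^2\geq 29/2$.

For $h=2$ we can assume that $\alpha=2e_1$ and that $v$ is an octad $O\ni1$. The entries of $w$ outside $O$ are not zero, $w_1=0$, $\sum_{i\in O}w_i=0$ and $\sum w_i^2=28$. Let $c\leq 4$ be the number of even entries outside $O$, and let $W$ be the sum of the word of $w$ and the complement of $O$. If $c=4$, then $w$ vanishes on $O$ and $W$ has weight $4$, which is impossible. If $c\leq3$, then $W$ or $W+O$ has weight less than $8$; as $1\notin W$ we get $W=0$. So $w$ is odd outside $O$, and even with sum zero on $O$. This implies $\sum w_i^2\equiv0\bmod 8$, a contradiction.
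\end{proof}

\section{K3 surfaces with $q^2-20q+1$ points}\label{sec: minimum}
We recall the results of Ogus \cite{O1}, \cite{O2}. Let $\Lambda$ be an even lattice of signature $(1,21)$ with $A_\Lambda\simeq(\Z/p\Z)^{2\sigma}$, $1\leq\sigma\leq10$. Then $A_\Lambda$ is a non split quadratic space over $\F_p$. Let $\Fr$ be the Frobenius of $A_\Lambda\otimes\bar\F_p$. A {\it period} is a totally isotropic subspace $\mathcal P\subset A_\Lambda\otimes\bar\F_p$ of dimension $\sigma$, such that $\dim(\mathcal P+\Fr\mathcal P)=\sigma+1$ and $\mathcal P$ lies in no proper subspace defined over $\F_p$. Every period is the period of a supersingular K3 surface $Y$ over $\bar\F_p$ with an isometry $NS(Y)\simeq\Lambda$. An isometry between the N\'eron--Severi groups of two such surfaces which preserves periods and ample classes is induced by a unique isomorphism.

\begin{prop}\label{prop: descent}
Let $1\leq s\leq\min(n,4)$ and $s\equiv n\bmod 2$. If there is a lattice $N$ of type $(p,s)$ without roots, then there is a K3 surface over $\F_q$ with $q^2-20q+1$ points.
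\end{prop}
\begin{proof}
Let $H^2=2p$ if $s$ is odd and $H^2=2$ if $s$ is even. By Lemma \ref{lemma: type} the lattice $\Z H\oplus N(-1)$ has an even overlattice $\Lambda$ of index $2$. It is as above, with $\sigma=1$ for $s\leq2$ and $\sigma=2$ for $s\geq3$. Let $f$ be the involution of $\Lambda$ which is $1$ on $H$ and $-1$ on $N(-1)$. Its determinant on $A_\Lambda$ is $(-1)^n$. The two families of maximal isotropic subspaces are exchanged by $\Fr$ and by the isometries of determinant $-1$. Hence each of them is preserved by $f\circ\Fr^n$.

We claim that $f\circ\Fr^n$ fixes a period $\mathcal P$. For $\sigma=1$ each family consists of a single subspace, which is a period. For $\sigma=2$ each family is a projective line, on which $f\circ\Fr^n$ has $q+1$ fixed points. A plane in the family is a period unless it contains one of the $p^2+1$ isotropic lines of $A_\Lambda$, and each such line lies in exactly one plane of the family. Since $q>p^2$, the claim follows.

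Let $Y$ be a K3 surface with period $\mathcal P$. No class of square $-2$ is orthogonal to $H$. After changing the marking by reflections and a sign, which does not affect $\mathcal P$, we can assume that $H$ is ample. The conjugate surface $Y^{(q)}$ has period $\Fr^n\mathcal P$, so $f$ is induced by an isomorphism $Y^{(q)}\simeq Y$. The surface and this isomorphism are defined over a finite field, and $f$ has finite order. By the uniqueness in the Torelli theorem the isomorphism therefore defines a descent datum for some finite extension of $\F_q$. As $Y$ is projective, we obtain a model over $\F_q$ on which Frobenius acts as $f$. Its trace is $-20$.
\end{proof}

\begin{theorem}\label{main1}
Let $q$ be a power of a prime $p\geq5$. There exists a K3 surface over $\F_q$ with $q^2-20q+1$ rational points if and only if $q\in\{25,37,43\}$ or $q\geq53$. For these $q$ this is the minimal number of rational points of a K3 surface over $\F_q$.
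\end{theorem}
\begin{proof}
For the existence we apply Proposition \ref{prop: descent}. The lattice is given by Proposition \ref{prop: exist 1} if $n=1$, by Proposition \ref{prop: exist 2} if $n$ is even and $p\neq7$, and by Proposition \ref{prop: exist 3} in the other cases.

Conversely let $e(X)=0$. Then $q>19$, since the number of points is not negative. By \eqref{excess} we have $a=1$ and $r=21$, so $N(X)$ has rank $21$, no roots, and determinant dividing $2q$. The determinant is even because the rank is odd, and it is not $2$ by Milgram's formula. The $p$-part of the discriminant group is killed by $p$, since $N(X)(-1)_p$ is an orthogonal summand of $NS(\bar X)_p$ and $X$ is supersingular. Thus $N(X)$ is of type $(p,s)$ with $s\leq n$. Proposition \ref{prop: non exist} excludes $q=23,29,31,41,47$, and it excludes $s=2$ for $q=49$. Finally a lattice of type $(7,1)$ without roots would give, by Proposition \ref{prop: descent}, a surface over $\F_7$ with a negative number of points.
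\end{proof}

\section{Regular sublattices of rank five}\label{sec: rank 5}
In this section we classify the regular lattices of rank $5$ and small determinant which contain $A_2$. We project them on a plane, where the roots give a lower bound for the determinant.

\subsection{Binary forms}
For positive semidefinite forms $G,G'$ on $\Z^2$ put $[G,G']=\det(G+G')-\det G-\det G'$. This expression is bilinear. It is at least $2\sqrt{\det G\det G'}$, and for definite forms equality holds only if they are proportional. In particular $\sqrt{\det}$ is superadditive. If $u$ is a primitive linear form and $x$ generates its kernel, then $[u^2,G]=G(x)$. We write $G\geq G'$ if $G-G'$ is positive semidefinite.

\begin{lemma}\label{lemma: binary}
Let $G\geq G_1+\sum c_iu_i^2$, where $G_1\geq 0$, the $u_i$ are primitive, $c_i>0$ and $\sum c_i=c$. Assume that $G(x)\geq\mu$ and $G_1(x)\geq\nu\geq0$ for all $x\in\Z^2\setminus\{0\}$. Then\\
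{\bf 1)} $\det G\geq\det G_1+\frac c2\big(\nu+\max(\mu,\nu)\big)$;\\
{\bf 2)} $\det G\geq\min\big(c^2/4,\ \mu(c+\nu-\mu)\big)$.
\end{lemma}
\begin{proof}
Put $G_0=\sum c_iu_i^2$. By bilinearity $\det G\geq\det G_1+\frac12[G_0,G_1]+\frac12[G_0,G]$, which gives 1). For 2) we can assume that the $u_i$ are pairwise independent and that $c_1$ is the largest coefficient. If $c_1\leq c/2$, then $\det G_0\geq\sum_{i<k}c_ic_k\geq c^2/4$. Otherwise let $x$ generate the kernel of $u_1$. Then $\det G\geq c_1G(x)\geq c_1\max(\mu,\nu+c-c_1)$. This function of $c_1$ is concave up to $c+\nu-\mu$ and increasing afterwards.
\end{proof}

Let now $K\subset L$ be regular of rank $5$ and let $J\subset K$ be primitive of rank $3$. Let $P$ be the projection of $K$ on $J^\perp$, let $G$ be its form and put $\Delta=\det G=\det K/\det J$. For a root system $Z\subset L$ orthogonal to $J$, let $G_Z(x)$ be the norm of the projection of $x\in P$ on the span of $Z$. The image of $P$ lies in the weight lattice of $Z$ and is orthogonal to no root of $Z$. For mutually orthogonal systems $Z$ we have $G\geq\sum G_Z$.

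\begin{lemma}\label{lemma: components}
If $G_Z$ has rank one, then $G_Z\geq\rho_Z^2u^2$ with $u$ primitive. If $G_Z$ has rank two, then:
\begin{itemize}
\item for $Z=A_2$, $\det G_Z=i^2/3$ with $i\geq 1$ an integer;
\item for $Z=A_3$, either $G_Z$ is integral of determinant $1$, or $\det G_Z\geq3/2$;
\item for $Z=A_4$ and $Z=D_4$, $\det G_Z\geq3$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lemma: counts}. For $A_2$ the number $i$ is the index of the image of $P$ in $A_2^\vee$. In the other cases let $x,y$ be a basis of the image, with $x$ a shortest vector. If $x^2\geq2$, then $\det G_Z\geq3$. In general $\det G_Z\geq x^2\rho^2_{Z\cap x^\perp}$. This gives $3/2$ for $x^2=3/4$ in $A_3^\vee$, it gives $4$ and $3$ for $x^2=4/5$ and $6/5$ in $A_4^\vee$, and it gives $5$ for $x^2=1$ in $D_4^\vee$. There remains $x=(1,0,0)$ in $A_3^\vee=\Z^3\cup(\Z+\frac12)^3$. Then $y_2\neq\pm y_3$, so $\det G_Z=y_2^2+y_3^2$ is either at least $5/2$, or equal to $1$ with $y\in\Z^3$.
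\end{proof}

Let $\mu$ be a lower bound for the minimum of $P$ and put
$$
\theta=\frac{\mu}{2\sqrt\Delta},\qquad f(Z)=\frac{[G,G_Z]}{2\sqrt\Delta}.
$$

\begin{cor}\label{cor: f}
For mutually orthogonal systems $Z$ we have $\sum f(Z)\leq\sqrt\Delta$. If $\theta\geq1/5$, then
$$
f(A_1)\geq\theta/2,\qquad f(A_2)\geq\min(2\theta,1/\sqrt3),\qquad f(A_3)\geq1,
$$
and $f(Z)\geq\frac{\sqrt3}4\rk Z$ for every irreducible $Z$ of rank at least $4$.
\end{cor}
\begin{proof}
The first assertion holds since $[G,G]=2\Delta$. We have $f(Z)\geq\theta\rho_Z^2$ if $G_Z$ has rank one and $f(Z)\geq\sqrt{\det G_Z}$ otherwise, which settles the systems of rank at most $4$. Any other irreducible $Z$ contains $A_4$. By Schur's lemma the average of the orthogonal projectors on the conjugates of $A_4$ under the Weyl group is $4/\rk Z$ times the projector on $Z$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{theorem: rank 5}
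Let $K\subset L$ be a regular lattice of rank $5$ and determinant $D\leq218$ which contains $A_2$. Then one of the following holds:
\begin{itemize}
\item[i)] $D=180$ and $K\simeq A_2^2\oplus\langle20\rangle$;
\item[ii)] $D=196$ and $K_7\simeq (A_3)_7\oplus\langle7,7\rangle$;
\item[iii)] $D=216$ and $K\simeq A_2\oplus A_1^2\oplus\langle18\rangle$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $A_2\subset L$, we have $h\geq3$.

{\bf 1)} Assume first that the roots of $K$ span a space of dimension at least $4$. Then $K$ contains a lattice $R$ of type $D_4$, $A_4$, $A_3A_1$, $A_2^2$ or $A_2A_1^2$. None of these has a proper even overlattice, so $D=w^2\det R$, where $w$ generates the projection of $K$ on $R^\perp$.

Let $h\geq4$; in the first two cases $h\geq6$ and $h\geq5$ respectively. By Lemma \ref{lemma: counts} at least $120$, $100$, $74$, $72$, $64$ roots are orthogonal to $R$. Hence $D$ is at least $280$, $250$, $231$, $248$, $268$, which is impossible.

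Let $h=3$. If $R=A_2^2$, then $w^2<25$, so at least nine of the ten components of $w$ are roots. The word of a lift of $w$ has weight at most $3$, hence it is zero. Therefore all ten components are roots, and we get i). If $R=A_2A_1^2$, then $w^2<19$, so the components of $w$ in the nine copies of $A_2$ orthogonal to $R$ are roots. Again the word is zero. The two remaining components vanish, because the projection of $A_2$ orthogonal to a root has minimum $3/2$. We get iii).

{\bf 2)} From now on the roots of $K$ span a space of dimension at most $3$. The projection of $K$ on $A_2^\perp$ has rank $3$ and determinant $D/3$. Its norms lie in $2\Z$ or in $2\Z-\frac23$, and its vectors of norm $4/3$ or $2$ lift to roots. Let $v$ be a shortest vector and $t=v^2$. Hermite's constant in dimension $3$ gives $t^3\leq 2D/3<(16/3)^3$, so $t\leq 4$.

Let $J\subset K$ be the preimage of $\Z v$, so that $\det J=3t$. The vectors outside $\Z v$ have norm at least $\max(t,10/3)$, hence we can take $\mu=\max(t,10/3)-t/4$. Let $Z_J$ be the system of the roots of $L$ orthogonal to $J$. Using Lemma \ref{lemma: counts} for the last column we obtain:
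$$
\begin{array}{|c|c|c|c|c|c|}
\hline
t&\mu&\Delta\leq&\sqrt\Delta<&\theta>&|Z_J|\geq\\
\hline
4/3&3&54.5&7.39&0.203&16h+20\\
2&17/6&36.34&6.03&0.235&14h+18\\
10/3&5/2&21.8&4.67&0.267&34h/3+12\\
4&3&18.17&4.27&0.351&10h+12\\
\hline
\end{array}
$$
In the first two rows $J$ is $A_3$ and $A_2A_1$. Let $S$ be the sum of $f(Z)$ over the components of $Z_J$. By Corollary \ref{cor: f} we have $S\leq\sqrt\Delta$.

{\bf 3)} {\it The case $h\geq5$.} Let $t=4/3$ and let $Z_0$ be the component of the root system of $L$ containing $J$. If $\rk Z_0\leq6$, the other components give $S\geq18\sqrt3/4>7.7$. Otherwise $Z_0\cap J^\perp$ contains an irreducible system of rank at least $\rk Z_0-4\geq3$, and $S\geq17\sqrt3/4+1>8.3$. Both are impossible.

Let $t\geq2$ and put $\kappa=\min(3/40,\sqrt3/(4h))$. A component $Z$ of $Z_J$ has at most $h\rk Z$ roots, so $f(Z)\geq\kappa|Z|$ unless $Z=A_1$. If $k$ components are of type $A_1$, then
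$$
S\geq\kappa|Z_J|-k\max(0,2\kappa-\theta/2).
$$
Moreover $|Z_J|\leq2k+h(21-k)$, which gives $k\leq12$ for $t\leq10/3$. We find:
\begin{itemize}
\item for $t=2$: $S\geq6.6-0.39$ if $h\leq7$, and $S\geq14\sqrt3/4>6.06$ if $h\geq8$;
\item for $t=10/3$: $S\geq4.9-0.2$;
\item for $t=4$: $S\geq10\sqrt3/4>4.33$.
\end{itemize}
Each of these contradicts the table.

{\bf 4)} {\it The case $h=4$.} For $t=4$ we have $S\geq|Z_J|/12>4.33$. For $t=2$ the system $Z_J$ contains $A_3^6A_1$, so $S>6.1$.

For $t=10/3$ lift $v$ to a vector of norm $4$. It is not orthogonal to $A_2$, so its components in the other seven copies of $A_3^\vee$ have total norm at most $13/4$. A component of norm $3/4$ is orthogonal to a system $A_2$, one of norm $1$ is orthogonal to $A_1^2$, and the next norm is $2$. If at most two components are not zero, then $S\geq5$. If exactly three are not zero, they have norm at most $1$ and $S\geq4+3\theta>4.8$. If four are not zero, three of them have norm $3/4$ and $S\geq 3+7\cdot0.267>4.8$. So $t\geq2$ is impossible.

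For $t=4/3$ we have $G=\sum G_Z$ over seven copies of $A_3$. Let $m$ of these forms have rank two, and let $G_1$ be their sum. Lemma \ref{lemma: binary} applies with $\det G_1\geq m^2$, $\nu=3m/4$ and $c=5(7-m)$. For $m=0$ part 2) gives $\Delta\geq96$. For $1\leq m\leq6$ part 1) gives
$$
\Delta\geq m^2+\tfrac52(7-m)(\tfrac34m+3)\geq54.75 .
$$
Thus $m=7$. Since $5+2\sqrt{3/2}>7.39$, six of the forms are integral of determinant $1$. The norms in $A_3^\vee\setminus\Z^3$ are congruent to $3/4$ modulo $1$, so a vector of $L$ cannot have exactly one or two components in this set. Therefore the seventh form is integral too, and it has determinant $1$ because $6+\sqrt2>7.39$. For two different forms among the seven we have $[G_Z,G_{Z'}]\geq3$. If they are not all equal, this happens for at least six pairs, and $\Delta\geq55$. Hence $P\simeq\langle7,7\rangle$ and we get ii).

{\bf 5)} {\it The case $h=3$.} Here $t\geq2$. A vector of norm $4$ is a sum of two roots or has six components of norm $2/3$. Thus $Z_J=A_2^sA_1^k$, where $(s,k)$ is $(10,0)$ for $t=2$, is $(6,5)$ for $t=10/3$, and is $(5,6)$ or $(9,0)$ for $t=4$. The last case is impossible, as it gives $S\geq9/\sqrt3$.

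Let $m$ of the forms $G_{A_2}$ have rank two, and let $G_1$ be their sum. Lemma \ref{lemma: binary} applies with $\det G_1\geq m^2/3$, $\nu=2m/3$ and $c=2(s-m)+k/2$. Using part 2) for $m\leq2$ and part 1) for $m\geq3$ we obtain the following lower bounds for $\Delta$:
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
t&m\leq2&3&4&5&6&7&8&9\\
\hline
2&41&36.8&38.3&41.6&44&44.3&42.6&39\\
10/3&23.3&22.1&22.6&23.3&22&&&\\
4&20.2&20.5&19.5&18.3&&&&\\
\hline
\end{array}
$$
Only the case $t=2$, $m=10$ is left. The ten forms have determinant $1/3$, otherwise $\Delta\geq121/3$. So the forms $3G_Z$ are even of determinant $3$, and $[3G_Z,3G_{Z'}]\equiv2\bmod 4$. This number is $6$ if $G_Z=G_{Z'}$ and at least $10$ otherwise. If the ten forms were not all equal, we would have $\Delta\geq100/3+9\cdot4/9>37$.

Hence $G=10G_Z+u^2/6$. Here $u$ is an integral linear form, coming from the copy of $A_2$ which contains the summand $A_1$ of $J$. A vector $x$ with $G_Z(x)=2/3$ lifts to a vector whose word has weight at least $10$, hence $12$, and so $u(x)\neq0$. It follows that $D=6\Delta=200+20i/3$ for some integer $i\geq1$. As $D$ is an integer we get $D\geq220$, a contradiction.
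\end{proof}

\begin{prop}\label{prop: three roots}
There is no regular lattice $K$ of rank $5$, determinant at most $162$ and $3$-length $2$ which contains $A_1^3$ and does not contain $A_2$.
\end{prop}
\begin{proof}
Take $J=A_1^3$, so that $\sqrt\Delta\leq9/2$. By the assumption on the length the norms of $P$ lie in $\frac32\Z$. A vector of norm $3/2$ would lift to a root which spans $A_2$ with a root of $J$. So we can take $\mu=3$, and $\theta\geq1/3$. At least $12h+18$ roots are orthogonal to $J$. For $h\geq4$ this gives
$$
\sum f(Z)\geq(12h+18)\min\big(1/12,\sqrt3/(4h)\big)>5 .
$$
For $h=3$ these roots form $A_2^9$, and again $\sum f(Z)>5$. For $h=2$ they form $A_1^{21}$, and Lemma \ref{lemma: binary} 2) with $c=21/2$ gives $\Delta\geq22.5$. All three cases are impossible.
\end{proof}

\section{The second smallest number of points}\label{sec: second}
\subsection{Ordinary K3 surfaces}
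We recall the main results of \cite{Ta}. An ordinary K3 surface $X$ over $\F_q$ determines an even unimodular lattice $M$ of signature $(3,19)$ and an endomorphism $F$ of $M$. For $\ell\neq p$ the pair $(M_\ell,F)$ is $H^2(\bar X,\Z_\ell)$ with its Frobenius, and the following hold:
\begin{itemize}
\item[a)] $\varphi=F/q$ is a semisimple isometry of $M\otimes\Q$ with eigenvalues of absolute value $1$;
\item[b)] $M_p=M^0\oplus M^1\oplus M^2$ with summands of ranks $1,20,1$, and $FM^i=q^iM^i$;
\item[c)] $\varphi$ preserves one of the chambers cut out by the classes of square $-2$ in the positive cone of $NS(M,F)=\{x\in M:\varphi^kx=x\mbox{ for some }k\geq1\}$.
\end{itemize}
Conversely, for $p\geq5$ every such pair with $\rk NS(M,F)\geq12$ comes from an ordinary K3 surface over $\F_q$.

We use also the following identity. Let $\Gamma$ be a symmetric and $\Omega$ a skew symmetric matrix of size $3$, and let $\omega$ be the vector with $x^T\Omega y=\det(\omega,x,y)$. Then
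\begin{equation}\label{skew}
\det(\Gamma+\Omega)=\det\Gamma+\omega^T\Gamma\omega .
\end{equation}

\subsection{The lower bound}
In this subsection $X$ is ordinary with $a=j=1$, and $d=e(X)$. Then $y_1=d/q$, and $p\nmid d$ because $\#X(\F_q)\not\equiv1\bmod p$. The orthogonal complement $C$ of $N(X)(-1)$ in $M$ is positive definite of rank $3$. Its determinant $D$ divides $2d$ by Lemma \ref{lemma: det}.

\begin{lemma}\label{lemma: local}
{\bf 1)} For $\ell$ odd the $\ell$-length of $C$ is at most $2$.\\
{\bf 2)} There is $c\in C_2$ such that $c^2/2$ is odd.\\
{\bf 3)} If $D=2d$ and the $\ell$-length is $2$ for an odd $\ell$, then the unimodular Jordan component of $C_\ell$ is $\langle2q\rangle$.
\end{lemma}
\begin{proof}
We can assume $\ell\neq p$. The isometry $\psi=-\varphi$ has determinant $-1$ on $C_\ell$ and on $M_\ell$, and $(1-\psi)C_\ell^\vee\subset C_\ell$.

{\bf 1)} If the length were $3$, then $C_\ell\subset\ell C_\ell^\vee$ and $\psi\equiv1\bmod\ell$ on $C_\ell^\vee$, which contradicts $\det\psi=-1$.

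{\bf 2)} The image $W$ of $1-\psi$ in $M/2M$ has odd dimension, since $\psi$ has non trivial Dickson invariant. It carries Wall's non degenerate bilinear form $\beta((1-\psi)x,w)=(x,w)$, for which $\beta(w,w)=w^2/2$ (see \cite[Chapter 11]{Tay}). This form cannot be alternating, and $W\subset C/2C$.

{\bf 3)} Comparing indices we get $(1-\psi)C_\ell^\vee=C_\ell$. So the form $B(x,y)=((1-\psi)^{-1}x,y)$ is integral on $C_\ell$. In a basis of $C$ the Gram matrix is $B+B^T$, and $\det B=D/(2d/q)=q$. By \eqref{skew}, applied to $2B$, the lattice $C_\ell$ represents $8q-2d$. This is $2q$ times the square of a unit.
\end{proof}

\begin{prop}\label{prop: lower}
If $d\leq109$, then either $d\in\{90,108\}$ and $q\equiv1\bmod3$, or $d=98$ and $q$ is a non zero square modulo $7$.
\end{prop}
\begin{proof}
The lattice $C(-1)\oplus U$ has signature $(1,4)$ and positive determinant. By \cite[Theorem 1.10.1]{Ni1} there is a genus of positive definite lattices $K$ of rank $5$ with $K_\ell\simeq C_\ell(-1)\oplus U_\ell$ for all $\ell$. Each $K$ in this genus is the orthogonal complement of $N(X)$ in a Niemeier lattice, so it is regular. A positive definite lattice which embeds in every $K_\ell$ embeds in some member of the genus \cite[102:5]{OM}. We apply this to $A_2$.

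For $\ell\geq5$ the unimodular component of $K_\ell$ has rank at least $3$ by Lemma \ref{lemma: local}, so it contains $A_2$. For $\ell=2$ take $c$ as in that lemma, and solve $x(1-x)=1+c^2/2$ in $\Z_2$ by Hensel's lemma. The vectors $(1,1)\in U$ and $c+(x,1-x)$ span $A_2$.

For $\ell=3$ we have $(A_2)_3\simeq\langle2,6\rangle$, and $U_3$ represents both $2$ and $6$. So $A_2$ embeds in $K_3$ as soon as $C_3(-1)$ represents $2$ or $6$. If it represents neither, then $C_3$ has length $2$ and unimodular component $\langle2\rangle$, and $27\mid D$.

Assume first that some $K$ contains $A_2$. By Theorem \ref{theorem: rank 5} we have $D\geq180$, hence $D=2d$. In the cases i) and iii) the $3$-length is $2$, and the unimodular component of $K_3$ has determinant $2$ up to squares. In the case ii) the $7$-length is $2$, and the unimodular component of $K_7$ has square determinant. By Lemma \ref{lemma: local} 3) this determinant is always $2q$ up to squares, and the assertion follows.

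Otherwise $D\in\{54,108,162,216\}$, and the unimodular component of $K_3$ is $\langle2,2,2\rangle$. If $D=216$, then $d=108$ and $q\equiv1\bmod3$ as before. In the other three cases $8\nmid D$, so $K_2\simeq U_2\oplus V\oplus\langle-D/\delta\rangle$ with $V$ even unimodular of rank $2$ and determinant $\delta\in\{-1,3\}$. Choose a root in $U_2$ and a root in $V$. On their orthogonal complement half the norm is $-x^2+\delta y^2-\frac{D}{2\delta}z^2$. In each of the six cases this form takes a value congruent to $1\bmod8$ with $x,y,z\in\{0,1,2\}$. So $A_1^3$ embeds in $K_2$, and clearly also in $K_\ell$ for $\ell$ odd. This contradicts Proposition \ref{prop: three roots}.
\end{proof}

\subsection{The construction}
For $p\geq7$ we put
$$
d(q)=\left\{\begin{array}{ll}
90&\mbox{if }q\equiv1\bmod3,\\
98&\mbox{if }q\equiv2\bmod3\mbox{ and }q\equiv1,2,4\bmod7,\\
110&\mbox{if }q\equiv2\bmod3\mbox{ and }q\equiv3,5,6\bmod7.
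\end{array}\right.
$$
Observe that $p\nmid d(q)$: the powers of $7$ fall under the first case and those of $11$ under the first two.

\begin{prop}\label{prop: upper}
If $p\geq7$ and $4q>d(q)$, there is an ordinary K3 surface $X$ over $\F_q$ with $e(X)=d(q)$.
\end{prop}
\begin{proof}
Write $d=d(q)=k(21-k)$ with $k=6,7$ or $10$.

{\bf 1)} {\it The lattices.} In the Niemeier lattice with $h=2$ choose a word $W$ with $k$ points outside $\{1,2,3\}$: an octad through two of these three points, an octad through one, or a dodecad through two. Let $K$ be generated by $2e_1,2e_2,2e_3$ and the characteristic vectors of $W$ and of its complement. It is regular of determinant $2d$, so $N=K^\perp$ has no roots.

Both $W$ and its complement meet $\{1,2,3\}$, hence the $2$-length is $1$. For $\ell$ odd we have $K_\ell\simeq\langle2,2,2,2k,42-2k\rangle$. So the $\ell$-length is at most $1$, except that it is $2$ for $(d,\ell)=(90,3)$ and $(98,7)$. By \cite[Corollary 1.10.2]{Ni1} there is an even positive definite lattice $C$ of rank $3$ with the discriminant form of $N$. We have $K_\ell\simeq C_\ell(-1)\oplus U_\ell$, so in the two exceptional cases the unimodular component of $C_\ell$ is $\langle2\rangle$.

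{\bf 2)} {\it A vector of norm $8q-2d$.} We look for $\omega\in C$ with $\omega^2=8q-2d$ and $\det(\omega,x,y)\equiv(x,y)\bmod2$ for all $x,y$. First we work over $\Z_\ell$. If $\ell\nmid2d$, then $C_\ell$ contains $U_\ell$ and represents everything. If $\ell$ is odd and divides $d$, then $8q-2d$ is a unit. It is represented if the length is $1$, and also if the length is $2$, since then $q$ is a square modulo $\ell$.

For $\ell=2$ write $C_2=V\oplus\Z_2\omega_0$ with $V$ even unimodular and $\omega_0^2=-2d$ or $2d/3$. The congruence holds for $\omega=\omega_0+2x$, $x\in V$. The condition on the norm becomes $x^2/2=q$ or $q-d/3$, which can be solved because this number is odd.

Since $8q-2d>0$, the theorems of Hasse--Minkowski and Witt show that $\omega$ exists in some lattice of the genus of $C$. We replace $C$ with this lattice.

{\bf 3)} {\it The endomorphism.} Let $\Gamma$ be the Gram matrix of $C$ and let $\Omega$ correspond to $\omega$. The matrix $B=(\Gamma+\Omega)/2$ is integral, and $\det B=q$ by \eqref{skew}. Put $\varphi=B^{-1}B^T$. Then $\varphi^TB\varphi=B$, so $\varphi$ is a rotation of $C\otimes\Q$, and $1+\varphi=B^{-1}\Gamma$. It follows that $F=q\varphi$ preserves $C$ and acts as $-q$ on $A_C$. Moreover the eigenvalues of $\varphi$ are $1,\alpha^{\pm1}$ with $2+\alpha+\alpha^{-1}=d/q$.

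We let $F$ act as $-q$ on $N(-1)$. Then it preserves an even unimodular overlattice $M$ of $C\oplus N(-1)$ in which both summands are primitive, and a) holds. We have $M_p=C_p\oplus N_p(-1)$, and the eigenvalues of $F$ on $C_p$ are a unit, $q$, and $q^2$ times a unit. Both $F$ and its adjoint $q^2F^{-1}$ preserve $C_p$. The commuting projectors on their unit root parts give b). Finally $NS(M,F)$ has rank $20$ and is spanned over $\Q$ by $N$ and the axis of the rotation. As $N$ has no roots, the axis meets the interior of a chamber, and c) holds. The corresponding surface has $e(X)=d$ by \eqref{excess}.
\end{proof}

\begin{theorem}\label{main2}
Let $q>109$ be a power of a prime $p\geq7$. The second smallest number of rational points of a K3 surface over $\F_q$ is $q^2-20q+1+d(q)$. It is also the smallest number of points of an ordinary K3 surface, and of a K3 surface which is not supersingular.
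\end{theorem}
\begin{proof}
The value $e=0$ occurs by Theorem \ref{main1}, and only for supersingular surfaces. The value $e=d(q)$ occurs for an ordinary surface by Proposition \ref{prop: upper}. It remains to prove that $0<e(X)\leq109$ implies $e(X)\geq d(q)$.

We have $q\geq113$, so $a=1$ and $j\geq1$ by \eqref{excess}. The inequality of the means gives
$$
1\leq\Pi\leq q\Big(\frac{109}{jq}\Big)^j .
$$
Hence $j\leq3$, with $\Pi\leq3$ if $j=3$ and $\Pi\leq26$ if $j=2$. In these two cases $N(X)$ has minimum at least $4$, rank $15$ or $17$, and determinant at most $6$ or $52$. Its center density is then at least $0.4$ or $0.138$. This contradicts the upper bounds $0.09$ and $0.132$ of Cohn and Elkies \cite[Table 3]{CE}.

Thus $j=1$, and $y_1=e(X)/q$ is not an integer. So $\alpha_1^{\pm1}$ are the only eigenvalues which are not $p$-adic units, and $X$ has height one. Proposition \ref{prop: lower} concludes the proof.
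\end{proof}

\section{Some examples and the remaining fields}\label{sec: examples}
\subsection{The field $\F_{25}$}
Let $c\in\F_{25}$ be a non square. The form $x^6+y^6+z^6$ takes its values in $\F_5$, whose elements are squares in $\F_{25}$. So the rational points of the double plane $w^2=c(x^6+y^6+z^6)$ are those of its branch curve. This is the Hermitian curve, which has $126=25^2-20\cdot25+1$ points.

\subsection{The field $\F_{37}$}
In the proof of Proposition \ref{prop: exist 1} we can take $y=(1,\ldots,1)$, and $z$ with seven entries $1$ and one entry $-1$ on an octad. Indeed $23\cdot8-6^2=4\cdot37$. We obtain a supersingular K3 surface with $630$ points, whose Picard group over $\F_{37}$ is generated by a class of degree $74$.

\subsection{The field $\F_{113}$}
Here $d(q)=98$. There are K3 surfaces with $10510$ and with $10608$ points, and every other K3 surface over $\F_{113}$ has more than $10608$ points or exactly one of these two numbers of points.

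\begin{rem}{\rm
In characteristic $p\geq5$ the minimum is $0$ for $q=5,7,11$ by \cite{BT}. Together with Theorem \ref{main1}, this leaves exactly nine fields over which it is not determined: $q=13,17,19,23,29,31,41,47,49$. Over each of them it is larger than $\max(0,q^2-20q+1)$, by \cite{AEKS}, \cite{BT} and Theorem \ref{main1}. For the last five, Proposition \ref{prop: upper} gives an upper bound. We do not treat the characteristics $2$ and $3$.}
\end{rem}

\begin{thebibliography}{AEKS}
\bibitem[Ar]{Ar} M. Artin, {\it Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 543--567.
\bibitem[AEKS]{AEKS} A. Auel, P. Engel, K. S. Kedlaya, S. Shaikh, {\it Pointless K3 surfaces over finite fields}, arXiv:2611.08356.
\bibitem[AS]{AS} A. Auel, S. Shaikh, {\it A cyclotomic Artin--Tate formula and sphere packing for K3 surfaces}, arXiv:2611.13468.
\bibitem[BT]{BT} S. Brandhorst, Y. Takada, {\it Pointless K3 surfaces over finite fields}, arXiv:2611.06366.
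\bibitem[Ch]{Ch} F. Charles, {\it The Tate conjecture for K3 surfaces over finite fields}, Invent. Math. {\bf 194} (2013), 119--145.
\bibitem[CE]{CE} H. Cohn, N. Elkies, {\it New upper bounds on sphere packings I}, Ann. of Math. {\bf 157} (2003), 689--714.
\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, {\it Sphere packings, lattices and groups}, third edition, Springer, 1999.
\bibitem[Deg]{Deg} A. Degtyarev, {\it Smooth models of singular K3-surfaces}, Rev. Mat. Iberoam. {\bf 35} (2019), 125--172.
\bibitem[De]{De} P. Deligne, {\it La conjecture de Weil pour les surfaces K3}, Invent. Math. {\bf 15} (1972), 206--226.
\bibitem[Det]{Det} {\it Determinant lower bounds for even rootless lattices}, arXiv:2612.34060.
\bibitem[HLT]{HLT} E. W. Howe, K. E. Lauter, J. Top, {\it Pointless curves of genus three and four}, S\'emin. Congr. {\bf 11} (2005), 125--141.
\bibitem[KS]{KS} K. S. Kedlaya, A. V. Sutherland, {\it A census of zeta functions of quartic K3 surfaces over $\F_2$}, LMS J. Comput. Math. {\bf 19A} (2016), 1--11.
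\bibitem[Ko]{Ko} S. Kond\=o, {\it Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, Duke Math. J. {\bf 92} (1998), 593--603.
\bibitem[Mi]{Mi} J. S. Milne, {\it On a conjecture of Artin and Tate}, Ann. of Math. {\bf 102} (1975), 517--533.
\bibitem[Ni1]{Ni1} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.
\bibitem[Ni2]{Ni2} V. V. Nikulin, {\it Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.
\bibitem[Nis]{Nis} K. Nishiyama, {\it The Jacobian fibrations on some K3 surfaces and their Mordell--Weil groups}, Japan. J. Math. {\bf 22} (1996), 293--347.
\bibitem[NO]{NO} N. Nygaard, A. Ogus, {\it Tate's conjecture for K3 surfaces of finite height}, Ann. of Math. {\bf 122} (1985), 461--507.
\bibitem[O1]{O1} A. Ogus, {\it Supersingular K3 crystals}, Ast\'erisque {\bf 64} (1979), 3--86.
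\bibitem[O2]{O2} A. Ogus, {\it A crystalline Torelli theorem for supersingular K3 surfaces}, in: Arithmetic and geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 361--394.
\bibitem[OM]{OM} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.
\bibitem[Ta]{Ta} L. Taelman, {\it Ordinary K3 surfaces over a finite field}, J. Reine Angew. Math. {\bf 761} (2020), 141--161.
\bibitem[Tay]{Tay} D. E. Taylor, {\it The geometry of the classical groups}, Heldermann, 1992.
\bibitem[Xi]{Xi} G. Xiao, {\it Galois covers between K3 surfaces}, Ann. Inst. Fourier {\bf 46} (1996), 73--88.
\end{thebibliography}

\end{document}
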